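\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{0}{#1}{#2}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Result}[Theorem]{Result}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}

\title{A Short Proof for the Chromatic Number\\ of some generalized Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
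D'haeseleer, Metsch and Werner found, for large $q$, the chromatic number and the structure of the optimal colorings of the Kneser graph on flags of vectorial type $\{d,d+1\}$ in $GF(q)^{2d+1}$. Their theorem rests on a hypothesis about large independent sets, which Heering has since confirmed. We give a short proof of the full theorem. The Loomis--Whitney inequality locates the subspace on which an optimal coloring is based, and averaging over partial spreads replaces a Hilton--Milner type theorem and the case analysis that comes with it. The proof also replaces the doubly exponential condition on $q$ by $q\ge100^{d+3}$.
\end{abstract}

\section{Introduction}
We begin by fixing terminology. The theorem, its history and an outline of the argument follow in Section \ref{sec_results}.

\subsection{Notation}
Let $V$ be a vector space of rank $2d+1$ over $GF(q)$, where \emph{rank} means vector space dimension. A \emph{flag of vectorial type $\{d,d+1\}$}, or simply a \emph{flag}, is a pair $(\pi,\tau)$ of subspaces $\pi\subseteq\tau$ of $V$ of ranks $d$ and $d+1$. The \emph{Kneser graph} $q\Gamma_{2d+1,\{d,d+1\}}$ has the flags as its vertices. Two flags $(\pi,\tau)$ and $(\pi',\tau')$ are adjacent when they are in general position, which amounts to $\pi\cap\tau'=\pi'\cap\tau=0$. A set of vertices is \emph{independent} if it contains no edge, and the \emph{chromatic number} $\chi$ is the least number of independent sets that cover all vertices.

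Subspaces of ranks $1$, $2$, $3$ and $2d$ are called points, lines, planes and hyperplanes. For a point $P$ and a hyperplane $H$, the sets of flags
\[
F(P):=\{(\pi,\tau)\mid P\subseteq\pi\}\qquad\text{and}\qquad F(H):=\{(\pi,\tau)\mid\tau\subseteq H\}
\]
are called a \emph{point-pencil} and a \emph{dual point-pencil}. Both are independent. The \emph{duality} $(\pi,\tau)\mapsto(\tau^\perp,\pi^\perp)$, taken with respect to a non-degenerate symmetric bilinear form, is an automorphism of the graph that interchanges the two kinds of pencils.

\subsection{Results and Strategy of Proof}\label{sec_results}
The chromatic numbers of many Kneser graphs on subspaces were obtained in \cite{HM,BBS} from a description of their large independent sets. D'haeseleer, Metsch and Werner carried this method over to flags, in \cite{DMW2} for $d=2$ and in \cite{DMW} for $d\ge3$. They formulated the required description as follows.

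\begin{Conjecture}[{\cite[Conjecture 1.1]{DMW}}]\label{conject}
For each $d\ge2$ there exists an integer $\rho(d)$ with this property: a maximal independent set of $q\Gamma_{2d+1,\{d,d+1\}}$ with more than $\rho(d)q^{d^2+d-2}$ elements contains a point-pencil or a dual point-pencil.
\end{Conjecture}

The cases $d=2$ and $d=3$ go back to \cite{BB} and \cite{MW}. Heering \cite{Heering} recently settled the general case and deduced the chromatic number by quoting \cite{DMW}. Our subject is the passage from the conjecture to the optimal colorings, for which the proof in \cite{DMW} is, to our knowledge, the only one so far.

\begin{Theorem}\label{main}
Let $d\ge3$ be an integer for which Conjecture \ref{conject} holds, and let $q\ge100^{d+3}$ and $q\ge20\rho(d)$. Then
\[
\chi(q\Gamma_{2d+1,\{d,d+1\}})=\frac{q^{d+2}-1}{q-1}-q.
\]
Every covering $\F$ of the vertex set by this number of maximal independent sets has, up to duality, the following form: there are a subspace $U$ of rank $d+2$ and an injective map $\mu$ from $\F$ to the set of points of $U$ with $F(\mu(C))\subseteq C$ for all $C\in\F$.
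\end{Theorem}

The main theorem of \cite{DMW}, Theorem 1.2 there, draws the same conclusions from
\[
q>3\cdot112^{2^{d+1}-1}\cdot2^{-d-1}\quad\text{and}\quad q\ge\tfrac32\alpha^2+\tfrac{21}2\alpha+17,\quad\text{where }\alpha=\max\{5,\rho(d)\}.
\]
The first condition implies $q\ge100^{d+3}$, because $2^{d+1}-1\ge2d+4$, and the second implies $q\ge20\alpha$. So Theorem \ref{main} contains that theorem.

We keep the overall plan of \cite{DMW2,DMW}. In a covering by few independent sets the pencils overlap very little, so many base points of pencils are joined to the other base points by few lines. From this one finds $U$. One then counts the flags whose rank $d$ subspace meets $U$ in a single point that is not a base point. What changes is how these steps are carried out.
\begin{itemize}
\item In \cite{DMW} the subspace $U$ is built one dimension at a time, and a further count shows that it contains most base points. Here the Loomis--Whitney inequality shows at once that \emph{all} base points with few joining lines lie in one subspace of rank $d+2$.
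\item One variance computation controls all dual point-pencils together. It replaces the study of pairs of hyperplanes of $U$ in \cite{DMW}.
\item A color class may contain flags outside its pencil. In \cite{DMW} these parts are sorted into types, using a Hilton--Milner type theorem from \cite{BBS}. We treat them all alike by averaging over spreads and partial spreads.
\end{itemize}
Apart from elementary facts on finite vector spaces, the proof uses only the two classical results stated at the beginning of Section \ref{sec_prelim}.

\section{Independent sets and colorings}\label{sec_examples}
From now on $d\ge3$ and $q\ge3$, and we abbreviate the graph by $\Gamma_d(q)$. We identify a subspace with its set of points where convenient, but we continue to measure subspaces by their rank. A space of rank $j+1$ has $\theta_j:=(q^{j+1}-1)/(q-1)$ points. The number $\gauss{a+b}{a}$ of rank $a$ subspaces of a space of rank $a+b$ satisfies
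\begin{align}\label{eq_gauss}
q^{ab}\le\Gauss{a+b}{a}=\prod_{i=1}^a\frac{q^{b+i}-1}{q^i-1}\le\frac{q^{ab}}{1-\sum_{i\ge1}q^{-i}}=\Bigl(1+\frac1{q-2}\Bigr)q^{ab},
\end{align}
and each of these subspaces has exactly $q^{ab}$ complements.

A \emph{spread} of a space of rank $2k$ is a partition of its points into $q^k+1$ subspaces of rank $k$. The rank one $GF(q^k)$-subspaces of $GF(q^k)^2$ form a spread. Applying linear automorphisms, we see that every subspace of rank $k$ belongs to some spread.

The following description of the independent sets that contain a point-pencil is known, see \cite{MW,Heering}. The averaging in part (c) is the proof of Greene and Kleitman \cite{GK} for this case of the Erd\H{o}s--Ko--Rado theorem for vector spaces.

\begin{Lemma}\label{structure}
Let $C$ be an independent set that contains a point-pencil $F(P)$. Let $\UU(C)$ be the set of rank $d+1$ subspaces that occur in a flag of $C\setminus F(P)$.
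\begin{enumerate}[label=(\alph*)]
\item Every $(\pi,\tau)\in C$ satisfies $P\in\tau$. The set $C$ contains no other point-pencil and no dual point-pencil.
\item Any two members of $\UU(C)$ share a line on $P$.
\item $|\UU(C)|\le(1+\frac1{q-2})q^{d^2-d}$ and $|C\setminus F(P)|\le2q^{d^2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $(\pi,\tau)$ be a flag with $P\notin\tau$. Take a complement $\pi'$ of $\tau$ on $P$ and a point $Q$ of $\tau$ outside $\pi$. As $(\pi'+Q)\cap\tau=Q$, the flag $(\pi',\pi'+Q)\in F(P)$ is adjacent to $(\pi,\tau)$. Hence $(\pi,\tau)\notin C$. The second claim follows, since every other point-pencil and every dual point-pencil contains a flag with $P\notin\tau$.

(b) If $(\pi,\tau),(\pi',\tau')\in C\setminus F(P)$ had $\tau\cap\tau'=P$, then $\pi\cap\tau'=\pi\cap P=0$ and likewise $\pi'\cap\tau=0$. The two flags would be adjacent.

(c) Apply a uniformly random linear automorphism to a spread of $V/P$. Each member of the resulting spread is uniformly distributed, and by (b) at most one of them has the form $\tau/P$ with $\tau\in\UU(C)$. Thus $|\UU(C)|\le\gauss{2d}{d}/(q^d+1)=\gauss{2d-1}{d-1}$, and \eqref{eq_gauss} gives the first bound. The second follows, as each $\tau\in\UU(C)$ has $q^d$ subspaces of rank $d$ that miss $P$.
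\end{proof}

By (a) and its dual, an independent set contains at most one pencil of either kind. As in \cite{DMW}, its flags outside this pencil form its \emph{special part}. By (c) and its dual, a special part has at most $2q^{d^2}$ elements.

The upper bound in Theorem \ref{main} comes from the following covering, which is taken from \cite{DMW2,DMW}.

\begin{Example}\label{covering}
Let $U$ be a subspace of rank $d+2$, let $\ell_0=\{P_0,\dots,P_q\}$ be a line of $U$, and put $W:=\{P_1,\dots,P_q\}$. In each plane $E$ of $U$ on $\ell_0$, label the lines on $P_0$ other than $\ell_0$ as $h_1(E),\dots,h_q(E)$. Put $\ell_{P_0}:=\ell_0$, and put $\ell_P:=P+P_i$ for every point $P\ne P_0$ of $h_i(E)$. This assigns a line $\ell_P$ on $P$ to each $P\in U\setminus W$. Every line of $U$ that meets $W$ is assigned to some point: a line $\ell\ne\ell_0$ on $P_i$ is assigned to $\ell\cap h_i(\ell+\ell_0)$.

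For $P\in U\setminus W$ consider the set of flags
\[
F(P,\ell_P):=\{(\pi,\tau)\mid P\in\pi\text{ or }\ell_P\subseteq\tau\}.
\]
Let $(\pi,\tau)$ and $(\pi',\tau')$ belong to it, so that $P\in\tau\cap\tau'$. If $P$ lies in $\pi$ or $\pi'$, the flags are not adjacent. Otherwise $\ell_P\subseteq\tau\cap\tau'$ and $\pi$ meets $\ell_P$, so again they are not adjacent. Thus the set is independent.

Now let $(\pi,\tau)$ be any flag. Then $\pi\cap U$ contains a point $Q$, and $\tau\cap U$ contains a line $\ell$ on $Q$. If $Q\notin W$, the flag lies in $F(Q,\ell_Q)$. If $Q\in W$, then $\ell=\ell_P$ for some $P$, and the flag lies in $F(P,\ell_P)$. Therefore $\chi(\Gamma_d(q))\le\theta_{d+1}-q$.
\end{Example}

\section{Preliminaries}\label{sec_prelim}
We collect two statements on point sets and two on subspaces in a prescribed position to a subspace of rank $d+2$. They rely on the following results.

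\begin{Result}[Loomis and Whitney \cite{LW}]\label{LW}
Let $A$ be a finite set of $n$-tuples, $n\ge2$, and let $A_i$ be the set of $(n-1)$-tuples obtained from these by deleting the $i$-th coordinate. Then $|A|^{n-1}\le\prod_{i=1}^n|A_i|$.
\end{Result}

\begin{Result}[Bose and Burton \cite{BoseBurton}]\label{BoBu}
In a space of rank at least $3$ over $GF(q)$, a set of at most $q+1$ points that meets every subspace of corank one is the point set of a line.
\end{Result}

\begin{Proposition}\label{pointsets}
Let $X$ be a set of points of $V$. For $P\in X$ let $n_P$ be the number of lines on $P$ that contain a second point of $X$. If $P_1,\dots,P_m\in X$ span a subspace of rank $m\ge1$, then
\[
\prod_{i=1}^m\frac{|X|}{n_{P_i}+1}\le(q-1)|X|.
\]
\end{Proposition}
\begin{proof}
Choose coordinates in which the $i$-th unit vector spans $P_i$ for $i\le m$. Let $A$ consist of the $(q-1)|X|$ vectors that span a point of $X$. Result \ref{LW} says that $\prod_{i=1}^{2d+1}(|A|/|A_i|)\le|A|$, and every factor is at least $1$. For $i\le m$ the set $A_i$ is the image of $A$ in $V/P_i$, so $|A_i|=(q-1)n_{P_i}+1\le(q-1)(n_{P_i}+1)$. Omitting the factors with $i>m$ gives the claim.
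\end{proof}

The next lemma is a form of the familiar expander mixing bound for points and hyperplanes, see for example \cite{Haemers}.

\begin{Lemma}\label{mixing}
If $W$ is a set of $w$ points and $Y$ is a set of hyperplanes of $V$, then
\[
\sum_{H\in Y}|H\cap W|\le\frac{|Y|w}{q}+\sqrt{|Y|\,w\,q^{2d-1}}.
\]
\end{Lemma}
\begin{proof}
Summing over all $\theta_{2d}$ hyperplanes, we have $\sum_H|H\cap W|=w\theta_{2d-1}$ and $\sum_H|H\cap W|^2=w\theta_{2d-1}+w(w-1)\theta_{2d-2}$. Hence
\[
\sum_H\Bigl(|H\cap W|-\frac wq\Bigr)^2=wq^{2d-1}-\frac{q-1}{q^2}w^2\le wq^{2d-1}.
\]
Now apply the Cauchy--Schwarz inequality to $\sum_{H\in Y}(|H\cap W|-w/q)$.
\end{proof}

\begin{Lemma}\label{counts}
Let $U$ be a subspace of rank $d+2$ and $Q$ a point of $U$. Let $M_Q$ be the set of flags $(\pi,\tau)$ with $\pi\cap U=Q$, and put $u:=q^{d^2-1}\theta_d$.
\begin{enumerate}[label=(\alph*)]
\item $|M_Q|=u$.
\item For every point $P\notin U$ we have $|M_Q\cap F(P)|=u/q^{d+1}$.
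\item For every hyperplane $H$ we have $|M_Q\cap F(H)|\le u/q^d$, and this intersection is empty unless $Q\in H$.
\item If $(\pi,\tau)\in M_Q$, then $\tau\cap U$ is a line on $Q$. For each line $\ell$ of $U$ on $Q$ there are $q^{d^2-d}$ subspaces $\tau$ of rank $d+1$ with $\tau\cap U=\ell$, and each occurs in $q^{d-1}$ flags of $M_Q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The subspaces $\pi$ in question correspond to the $q^{(d+1)(d-1)}$ complements of $U/Q$ in $V/Q$, and each occurs in $\theta_d$ flags. Note that $\pi+U=V$ for all of them.

(b) Those on $P$ correspond to the $q^{(d+1)(d-2)}$ complements of $(U+P)/(Q+P)$ in $V/(Q+P)$.

(c) If $H$ contains such a $\pi$, then $Q\in H$ and $U\not\subseteq H$. In that case those in $H$ correspond to the $q^{d(d-1)}$ complements of $(U\cap H)/Q$ in $H/Q$. Each occurs in $\theta_{d-1}\le\theta_d/q$ flags of $F(H)$.

(d) The first claim follows from $\tau+U=V$. The subspaces $\tau$ with $\tau\cap U=\ell$ correspond to the $q^{d(d-1)}$ complements of $U/\ell$ in $V/\ell$. Each has $\theta_{d-1}-\theta_{d-2}=q^{d-1}$ subspaces of rank $d$ that contain $Q$ but not $\ell$.
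\end{proof}

\begin{Lemma}\label{partialspread}
Let $U$ be a subspace of rank $d+2$, let $P$ be a point of $U$, and let $S$ be a set of at most $q+1$ lines of $U$ on $P$. If $C$ is an independent set containing $F(P)$, then at most $q^{d^2-d}$ members $\tau$ of $\UU(C)$ satisfy $\tau\cap U\in S$.
\end{Lemma}
\begin{proof}
We work in the space $V':=V/P$ of rank $2d$. Here $U':=U/P$ has rank $d+1$, and $S$ is a set of points of $U'$. By Lemma \ref{structure}, $\UU(C)$ becomes a set $\UU$ of rank $d$ subspaces, no two of which are skew. For $p\in S$ let $T_p$ be the set of rank $d$ subspaces of $V'$ that meet $U'$ exactly in $p$. Lemma \ref{counts}~(d) gives $|T_p|=q^{d^2-d}$.

We first find pairwise skew subspaces $\tau_p\in T_p$, $p\in S$. If $S$ is not a line, then by Result \ref{BoBu} some rank $d$ subspace $A$ of $U'$ misses $S$. Take a spread of $V'$ that contains $A$, and let $\tau_p$ be its member on $p$. Being skew to $A$, it meets $U'$ only in $p$. So the $\tau_p$ are distinct members of the spread, as required.

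If $S$ is a line $L$, write $V'=L\oplus K$. Then $U'=L\oplus K_0$, where $K_0:=U'\cap K$ has rank $d-1$ and $K$ has rank $2d-2$. A spread of $K$ that contains $K_0$ has $q^{d-1}\ge q+1$ further members. Choose distinct such members $K_p$, $p\in S$. The subspaces $\tau_p:=p\oplus K_p$ are as required.

Let $G$ be the group of linear automorphisms of $V'$ that fix every vector of $U'$. The members of $T_p$ are the subspaces $p\oplus Z$ with $Z$ a complement of $U'$, so $G$ is transitive on each $T_p$. For every $g\in G$ at most one of the pairwise skew subspaces $g(\tau_p)$ lies in $\UU$. Averaging over $G$ yields $\sum_{p\in S}|\UU\cap T_p|/|T_p|\le1$.
\end{proof}

\section{The chromatic number of the graph \texorpdfstring{$\Gamma_d(q)$}{Gamma\_d(q)}}
Theorem \ref{main} will follow from the next statement, in which Conjecture \ref{conject} does not appear.

\begin{Theorem}\label{general}
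Let $d\ge3$ and $q\ge100^{d+3}$. Let $\F$ be a family of at most $\theta_{d+1}-q$ independent sets of $\Gamma_d(q)$, repetitions allowed, that covers all flags. Suppose that every member with more than $\frac1{20}q^{d^2+d-1}$ elements contains a point-pencil or a dual point-pencil. Then $|\F|=\theta_{d+1}-q$ and, up to duality, the members of $\F$ contain point-pencils whose base points are distinct points of one subspace of rank $d+2$.
\end{Theorem}

The hypotheses of this theorem are in force up to and including Lemma \ref{deltazero}.

\begin{Notation}
Let $X$ be the set of points $P$, and $Y$ the set of hyperplanes $H$, for which $F(P)$, respectively $F(H)$, lies in a member of $\F$. Since no member contains two pencils, $|X|+|Y|\le|\F|$. By duality we may assume that $|X|\ge|Y|$. For $P\in X$ let $n_P$ be as in Proposition \ref{pointsets}.

The \emph{remainder} of $C\in\F$ is its special part if $C$ contains a pencil of either kind, and $C$ itself otherwise. Every remainder has at most $\frac1{20}q^{d^2+d-1}$ elements, since this number exceeds $2q^{d^2}$. Every flag lies in $F(P)$ for some $P\in X$, in $F(H)$ for some $H\in Y$, or in a remainder.
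\end{Notation}

\subsection{Construction of the subspace \texorpdfstring{$U$}{U}}

\begin{Lemma}\label{fewlines}
We have $|X|\ge\frac9{20}q^{d+1}$ and $\sum_{P\in X}n_P\le9q^{2d+1}$.
\end{Lemma}
\begin{proof}
Put $\kappa:=q^{-d-1}$, so that $|\F|\kappa<\frac q{q-1}<1.01$. Choose $(\pi,\tau)$ uniformly at random among all $\gauss{2d+1}{d}\theta_d\ge q^{d^2+2d}$ flags. A pencil of either kind has probability $p:=\theta_{d-1}/\theta_{2d}\le\kappa$. A remainder has probability at most $\kappa/20$, and a special part at most $2q^{-2d}\le2\kappa/q^2$. Therefore
\[
1\le(|X|+|Y|)\kappa+\frac{|\F|\kappa}{20}\le2|X|\kappa+\frac1{10},
\]
which is the first claim.

Put $k:=|\pi\cap X|$. At least $\max\{1,k\}$ members of $\F$ contain $(\pi,\tau)$, and each member has probability at most $(1+2q^{-2})\kappa$. Thus
\[
\EE[\max\{1,k\}]\le\frac q{q-1}\Bigl(1+\frac2{q^2}\Bigr)\le1+\frac2q.
\]
Since $k\le2(k-1)$ for $k\ge2$, it follows that
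\begin{align}\label{eq_overlap}
\sum_{P\in X}\Pr(P\in\pi\text{ and }k\ge2)=\EE[k\cdot\mathbf 1_{k\ge2}]\le2\,\EE[\max\{1,k\}-1]\le\frac4q.
\end{align}
Fix $P\in X$ and condition on $P\in\pi$. Then $k\ge2$ if and only if $\pi$ contains one of the $n_P$ lines that join $P$ to another point of $X$. A given line on $P$ lies in $\pi$ with probability $r:=\theta_{d-2}/\theta_{2d-1}\le\kappa$. Two given lines on $P$ do so with probability $r\theta_{d-3}/\theta_{2d-2}\le r^2$. As $p,r\ge0.99\kappa$ and $n_Pr\le|\F|\kappa<1.01$, the first two terms of inclusion--exclusion give
\[
\Pr(P\in\pi\text{ and }k\ge2)\ge p\,n_Pr\Bigl(1-\frac{n_Pr}2\Bigr)\ge\frac49\kappa^2n_P.
\]
Together with \eqref{eq_overlap} this proves the second claim.
\end{proof}

\begin{Lemma}\label{subspace}
There is a subspace $U$ of rank $d+2$ with $|X\cap U|\ge\frac15q^{d+1}$.
\end{Lemma}
\begin{proof}
Call $P\in X$ \emph{good} if $n_P\le36q^d$. By Lemma \ref{fewlines} at most $\frac14q^{d+1}$ points of $X$ are not good, so at least $\frac15q^{d+1}$ are good. A good point $P$ satisfies
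\[
\frac{|X|}{n_P+1}\ge\frac{9q^{d+1}}{20\cdot37q^d}>\frac q{100}.
\]
If there were $d+3$ good points spanning a subspace of rank $d+3$, then Proposition \ref{pointsets} would give $(q/100)^{d+3}\le(q-1)|X|<q^{d+2}$, contrary to $q\ge100^{d+3}$. Hence all good points lie in one subspace of rank $d+2$.
\end{proof}

\subsection{The proof of the theorem}

\begin{Notation}
We fix $U$ as in Lemma \ref{subspace}. For each $P\in X\cap U$ we choose one member $C_P$ of $\F$ that contains $F(P)$. With $M_Q$ and $u=q^{d^2-1}\theta_d$ as in Lemma \ref{counts}, we use the following symbols.
\begin{itemize}
\item $\F_0:=\{C_P\mid P\in X\cap U\}$.
\item $W:=U\setminus X$, $w:=|W|$ and $\delta:=w-q$.
\item $M:=\bigcup_{Q\in W}M_Q$, so that $|M|=wu$.
\item $\sigma u$ is the number of flags of $M$ that lie in the special part of some member of $\F_0$.
\end{itemize}
\end{Notation}

Since $|\F_0|=\theta_{d+1}-q-\delta$, we have $\delta\ge0$, and at most $\delta$ members of $\F$ are outside $\F_0$. The pencils belonging to $X\setminus U$ and to $Y$ lie in distinct members outside $\F_0$. With Lemma \ref{subspace} we obtain
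\begin{align}\label{eq_basic}
|X\setminus U|+|Y|\le\delta\le w\le\theta_{d+1}-\tfrac15q^{d+1}\le0.81q^{d+1}\qquad\text{and}\qquad|\F_0|\le q\theta_d.
\end{align}
We have to show that $\delta=0$.

\begin{Lemma}\label{master}
We have
\[
w\le\frac{|X\setminus U|\,w}{q^{d+1}}+\frac1{q^d}\sum_{H\in Y}|H\cap W|+\frac\delta{20}+\sigma.
\]
\end{Lemma}
\begin{proof}
We count the flags of $M$ in units of $u$. The pencils $F(P)$ with $P\in X\cap U$ are disjoint from $M$. By Lemma \ref{counts}~(b) and (c), the first two terms bound the contributions of the other point-pencils and of the dual point-pencils. Each of the at most $\delta$ members outside $\F_0$ has a remainder of size at most $\frac1{20}q^{d^2+d-1}\le u/20$. The remainders of the members of $\F_0$ account for $\sigma$.
\end{proof}

\begin{Lemma}\label{Wsmall}
We have $w\le20q^2$.
\end{Lemma}
\begin{proof}
Lemma \ref{structure}~(c) and \eqref{eq_basic} give $\sigma\le q\theta_d\cdot2q^{d^2}/u=2q^2$. Inserting this and Lemma \ref{mixing} into Lemma \ref{master}, and using \eqref{eq_basic}, we find
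\[
w\le\frac{(|X\setminus U|+|Y|)w}{q^{d+1}}+\frac w{\sqrt q}+\frac w{20}+2q^2\le0.9w+2q^2.\qedhere
\]
\end{proof}

\begin{Lemma}\label{special}
Put $s:=1$ if $w\le q+1$, and $s:=1+\frac1{q-2}$ otherwise. Then $\sigma\le qs+\frac{w^2}{2\theta_d}$.
\end{Lemma}
\begin{proof}
Let $\mathcal L$ be the set of lines of $U$ that meet $W$. Let $\T$ be the set of subspaces $\tau$ with $\tau\cap U\in\mathcal L$ that belong to $\UU(C_P)$ for some $P\in X\cap U$. Each $\UU(C_P)$ contributes at most $sq^{d^2-d}$ members to $\T$. For $w>q+1$ this is Lemma \ref{structure}~(c). For $w\le q+1$ it is Lemma \ref{partialspread}, because all members of $\UU(C_P)$ contain $P$ and at most $w$ lines of $\mathcal L$ pass through $P$. Hence $|\T|\le q\theta_d\cdot sq^{d^2-d}$.

Two points of $W$ lie on only one line, so
\[
\sum_{\ell\in\mathcal L}(|\ell\cap W|-1)\le\sum_{\ell\in\mathcal L}\binom{|\ell\cap W|}2=\binom w2\le\frac{w^2}2.
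\]
By Lemma \ref{counts}~(d), every flag $(\pi,\tau)$ counted by $\sigma u$ has $\tau\in\T$, each $\tau\in\T$ occurs in $q^{d-1}|\tau\cap W|$ flags of $M$, and each $\ell\in\mathcal L$ equals $\tau\cap U$ for at most $q^{d^2-d}$ members $\tau$ of $\T$. Therefore
\[
\sigma u\le q^{d-1}\Bigl(|\T|+\sum_{\tau\in\T}(|\tau\cap W|-1)\Bigr)\le q^{d^2-1}\Bigl(q\theta_ds+\frac{w^2}2\Bigr).\qedhere
\]
\end{proof}

\begin{Lemma}\label{deltazero}
We have $\delta=0$.
\end{Lemma}
\begin{proof}
Assume that $\delta\ge1$. From $d\ge3$ and $\delta\le w\le20q^2$ we get
\[
\frac w{q^d}\le\frac{20}q\qquad\text{and}\qquad\frac{w^2}{2\theta_d}\le\frac{q^2+\delta^2}{q^3}\le\frac{21\delta}q.
\]
By \eqref{eq_basic}, the first two terms on the right in Lemma \ref{master} add up to at most $\delta w/q^d$. So Lemmas \ref{master} and \ref{special} give
\[
q+\delta=w\le\frac{20\delta}q+\frac\delta{20}+qs+\frac{21\delta}q\le qs+\frac\delta{10},
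\]
that is, $0.9\delta\le q(s-1)$. If $\delta=1$, then $s=1$ and this reads $0.9\le0$. If $\delta\ge2$, it implies $1.8\le q/(q-2)$. Both are false.
\end{proof}

Thus $|\F_0|=\theta_{d+1}-q\ge|\F|$, so $\F=\F_0$ and Theorem \ref{general} is proved.

\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{covering} we have $\chi(\Gamma_d(q))\le\theta_{d+1}-q$. Let $\F$ be any covering of the vertex set by $\chi(\Gamma_d(q))$ maximal independent sets. Such a covering exists, as the classes of an optimal coloring can be enlarged. Since $q\ge20\rho(d)$, we have $\rho(d)q^{d^2+d-2}\le\frac1{20}q^{d^2+d-1}$, so Conjecture \ref{conject} shows that $\F$ satisfies the hypotheses of Theorem \ref{general}. That theorem gives $\chi(\Gamma_d(q))=|\F|=\theta_{d+1}-q$. Up to duality it also provides $U$, and $\mu$ is the map $C_P\mapsto P$.
\end{proof}

\end{document}
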